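# Exact dynamical Anderson transition in periodically kicked incommensurate lattices at arbitrary kick strength or period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Aubry-André chain whose potential is applied in kicks of strength λ and period T. Its localization transition at λ/T = 2 has been inferred from numerics and from an expansion that requires both λ and T to be small. We prove that the criterion is exact as soon as one of them is small: for T ≤ 0.1 at every kick strength, and for λ ≤ 0.2 at every period. For Diophantine wave numbers, including the golden mean, the mean square displacement after t kicks is O(ln² t) when λ/T > 2, and its phase average grows as t² when λ/T < 2. There is no mobility edge. We also prove that sufficiently strong kicks localize every quasienergy for all T ≤ 2/3, with a threshold independent of the wave number.

## I. Introduction

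Disorder can stop the spreading of a quantum wave packet [1], and in one dimension an incommensurate potential does so through a sharp transition. For the static Aubry-André (AA) model [2] this transition has been proved [3] and observed with cold atoms [4]. Periodic driving gives another route to localization, as in the kicked rotor [5,6]. Qin, Yin and Chen [7] combined the two by applying the AA potential in pulses. They found numerically a transition at λ/T = 2 for T < 1, and explained it by truncating the Baker-Campbell-Hausdorff series for T ≪ 1 and λ ≪ 1.

Their model is a form of the kicked Harper model [8], whose duality is well known [9,10]. Numerical studies show mixed and multifractal regimes when both parameters are large [10–13], and the phase diagram has been measured [14]. Rigorous localization is known for long-range quasiperiodic operators at small hopping [15–17], with a threshold that depends on the potential. Such results do not reach a critical line. Nor do they control strong kicks, for which the on-site phase winds around the circle many times and the number of resonances at each quasienergy grows in proportion to λ.

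In this work we locate the transition with no restriction on the larger of the two parameters. No effective Hamiltonian is used. We estimate a determinant of the Floquet propagator under an imaginary gauge field [18] and under a complex shift of the phase, the latter in the manner of Herman and of Sorets and Spencer [19]. The same two deformations were recently applied to the determinant of a static ladder [20]. The main new step is a pair of explicit bounds that do not deteriorate as λ grows.

## II. Model with periodically kicked incommensurate potential

With ħ and the hopping amplitude set to one, the Hamiltonian at time s is

$$H=-\sum_n(c_n^\dagger c_{n+1}+\mathrm{H.c.})+\lambda\sum_{k,n}\delta(s-kT)\cos(\theta+2\pi\alpha n)\,c_n^\dagger c_n .\tag{1}$$

Here α is irrational and λ, T > 0. We consider one particle on the infinite chain, with site states $\delta_n$ and position operator $\hat n$. Put $S\delta_n=\delta_{n+1}$ and $Z=e^{i(\theta+2\pi\alpha\hat n)}$. The Floquet propagator is

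$$U=e^{iKP}e^{-i\lambda X},\qquad K=2T,\qquad P=\frac{S+S^{-1}}2=\cos p,\qquad X=\frac{Z+Z^{-1}}2 .\tag{2}$$

Its spectrum Σ does not depend on θ. The two factors turn a unit vector through angles at most K and λ, so Σ lies in the arc $\mathcal A=\{e^{i\omega}:|\omega|\le K+\lambda\}$, which may be the whole circle. We call α Diophantine if $\operatorname{dist}(k\alpha,\mathbb Z)\ge c_0|k|^{-\mu}$ for all k ≠ 0, with some $c_0>0$ and μ ≥ 1. The golden mean and almost every α have this property.

Write ⟨·⟩ for the average over an angle. Operators built from S and Z carry the trace per site $\tau(A)=\langle A(0,0)\rangle_\theta$ and the logarithmic Fuglede-Kadison determinant $\mathcal D(A)=\tau\ln|A|$. We use its standard properties [21]:

$$\mathcal D(AB)=\mathcal D(A)+\mathcal D(B),\qquad \mathcal D(A^*)=\mathcal D(A),\qquad \mathcal D(e^A)=\operatorname{Re}\tau(A),$$

$$\langle\mathcal D(A-e^{i\omega})\rangle_\omega\le\tau\ln^+|A| .\tag{3}$$

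Let $A_y=e^{y\hat n}Ae^{-y\hat n}$. For $z=e^{i\omega}$ define

$$R(y)=\mathcal D(U_y-z),\qquad \hat R(x)=\mathcal D\big(U(\theta-ix)-z\big).\tag{4}$$

Both functions are even, by the reflection (n,θ) → (−n,−θ). The duality $S\to-Z$, $Z\to-S^{-1}$ is a trace-preserving automorphism. It maps U to $e^{-iKX}e^{i\lambda P}$, which is conjugate to the propagator with K and λ exchanged. This exchange therefore preserves Σ and swaps $R$ with $\hat R$.

## III. Dynamic evolution and exact Anderson transition

We measure localization by the largest imaginary gauge field to which the determinant does not respond:

$$\gamma(z)=\sup\{y\ge0:R(y)=R(0)\},\tag{5}$$

with γ = 0 if R(0) = −∞. For a static nearest-neighbor chain this definition gives the Lyapunov exponent [18]. It also applies to U, which has infinite range and no transfer matrix. Let $\hat\gamma$ be defined in the same way from $\hat R$.

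Consider the following two regions, where $\lambda_0$ is an absolute constant fixed in Appendix B:

$$\text{(L1)}\quad K\le\tfrac15,\ \ \lambda>K;\qquad\qquad\text{(L2)}\quad K\le\tfrac43,\ \ \lambda\ge\lambda_0 .$$

Denote their union by $\mathcal L$.

**Theorem 1.** *For every irrational α and every $z\in\mathcal A$,*

$$\gamma(z)\ge\begin{cases}\frac25\ln(\lambda/K)&\text{in (L1) with }\lambda\le0.3,\\ \ln(0.204/K)&\text{in (L1) with }\lambda\ge0.3,\\ \ln(1.34/K)&\text{in (L2).}\end{cases}\tag{6}$$

*In particular γ > 0 on the whole spectrum when $(K,\lambda)\in\mathcal L$.*

Next we follow a particle released from one site. Let $\psi(t)=U^t\delta_0$, where t counts the kicks, and let $\sigma^2(t)=\sum_nn^2|\psi_n(t)|^2$.

**Theorem 2.** *Let α be Diophantine.*

*(a) If $(K,\lambda)\in\mathcal L$, there are C, c > 0 such that for every θ and all t, r ≥ 0,*

$$\sum_{|n|>r}|\psi_n(t)|^2\le C(1+t)^2e^{-cr},\qquad \sigma^2(t)\le C\ln^2(2+t).\tag{7}$$

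*(b) If $(\lambda,K)\in\mathcal L$, then γ = 0 on Σ, the length |Σ| is positive, and for every t,*

$$(|\Sigma|/\pi)^2\,t^2\le\langle\sigma^2(t)\rangle_\theta\le K^2t^2 .\tag{8}$$

*(c) If λ = K, then γ = 0 on Σ, whatever the period.*

By equidistribution, the average over θ in (8) equals the average over starting sites at any fixed θ. For typical wave numbers we can also describe the eigenfunctions.

**Theorem 3.** *Fix $(K,\lambda)\in\mathcal L$ and θ. For almost every α, U has a complete set of exponentially decaying eigenfunctions.*

Thus, whenever T ≤ 0.1 or λ ≤ 0.2, all quasienergies change character together at exactly λ/T = 2. The exponent of the phase-averaged mean square displacement is 0 on one side and 2 on the other. This covers the entire line T = 0.1 sampled in Ref. [7]. For weak kicks it extends the criterion to arbitrarily slow driving. Region (L2) shows that for T ≤ 2/3 delocalized quasienergies can occur only at bounded kick strength. Its mirror image gives ballistic motion for every λ ≤ 4/3 at all sufficiently long periods.

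To see why λ drops out of the estimates, we use the fact that R is convex with integer slopes (Appendix A). Once it starts to rise, its slope is at least one. Hence, if R(0) is finite,

$$\gamma\ge R(0)-[R(y)-y]\qquad\text{for every }y\ge0.\tag{9}$$

The kick commutes with the gauge field and has modulus one. The bracket can therefore be made smaller than ln(0.54K) for every λ. To bound R(0) from below, we shift θ until the values of the kick phase trace an ellipse that avoids all resonances. The ellipse encloses about λ/π resonances, and each is a loss when we return to real θ. To leading order this loss is cancelled by the growth of the kick factor along the ellipse. Appendix B carries this out, and Appendices C–E derive the dynamical consequences.

The constants are not optimized. The theorems leave open the region T > 0.1, λ > 0.2 outside (L2) and its mirror image, apart from statement (c). Some restriction is expected, since multifractal states are found numerically at T = 0.8, λ = 3 [10]. In the ballistic phase we do not determine the spectral type.

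In the strontium experiment of Ref. [14] the tunneling time is about 4 ms. The conditions T ≤ 0.1 and T ≤ 2/3 then correspond to pulse periods up to about 0.4 ms and 2.6 ms, as long as the single-band description (1) applies.

## IV. Summary

We have proved that λ/T = 2 is the exact transition line of the kicked AA model in two unbounded strips, T ≤ 0.1 and λ ≤ 0.2. It separates at most logarithmic spreading from ballistic spreading, with no mobility edge. Strong kicks localize the whole spectrum up to T = 2/3, and slow driving gives ballistic motion up to λ = 4/3. The criterion therefore holds far outside the range of the high-frequency expansion from which it was obtained.

## Appendix A: Derivation of the integer slopes

In this appendix A is an operator built from S and Z. Its entries are continuous in θ and decay faster than any exponential away from the diagonal, uniformly in θ. This includes polynomials in $U^{\pm1}$ at any fixed complex shift of θ. Let $I=[1,N]$, with projection $1_I$.

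**Lemma 1.** *Let ρ(j+1) − ρ(j) equal y′ for j in an interval $J\subset[0,N-1]$, and y otherwise. Regard $B=e^\rho Ae^{-\rho}1_I$ as a matrix with N columns. The product of its N singular values, and the product of the N−1 largest, are at most*

$$\exp\big[\,|J|\,\mathcal D(A_{y'})+(N-|J|)\,\mathcal D(A_y)+o(N)\big],$$

*uniformly in θ. (A value −∞ is to be replaced by any finite number.) The same bound holds for the determinant of $1_IB$ and the norm of its adjugate.*

*Proof.* For 0 < δ < 1 both products are at most $\delta^{-1/2}\det(B^*B+\delta)^{1/2}$. Approximate ln(· + δ) uniformly by a polynomial q. Far from the ends of I and J, the diagonal entries of $q(B^*B)$ approach those of $q(A_y^*A_y)$ or $q(A_{y'}^*A_{y'})$. These are continuous functions of θ + 2παn, so their averages converge uniformly to the traces. Now let δ decrease to zero. Multiplication by $1_I$ cannot increase singular values. ∎

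The next lemma is a counterpart for U of Avila's quantization of acceleration and of its dual form [22,23].

**Lemma 2.** *If R(0) > −∞, then R is finite, convex and piecewise linear with integer slopes. By duality the same holds for $\hat R$.*

*Proof.* Take $A=U-z$ and $D(\rho)=\det B^*B$. The Cauchy-Binet formula gives

$$D(\rho)=\sum_{W\subset\mathbb Z,\ |W|=N}|\det A_{W,I}|^2\exp\Big(2\sum_j[\rho(j+1)-\rho(j)]\,Q_j\Big),\tag{A1}$$

where $Q_j=|W\cap(j,\infty)|-|I\cap(j,\infty)|$. These integers are nondecreasing for 0 ≤ j ≤ N.

Jensen's inequality in an eigenbasis of $B^*B$ gives $\ln D(y\hat n)\ge\sum_{n\in I}(\ln A_y^*A_y)(n,n)$. Thus

$$\langle\ln D(y\hat n)\rangle\ge2NR(y).\tag{A2}$$

Together with Lemma 1, this shows $R(y)=\lim\langle\ln D(y\hat n)\rangle/2N$. By (A1), R is convex. Being even, it satisfies R(y) ≥ R(0).

Suppose R′(y) = s exists. For even N, choose θ with $\ln D(y\hat n)\ge2NR(y)$, and normalize the terms of (A1) to a probability distribution on W. If J is either half of [0,N−1], Lemma 1 gives, for fixed real δ,

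$$\mathbb E\exp\Big(2\delta\sum_{j\in J}Q_j\Big)\le\exp\big(N[R(y+\delta)-R(y)]+o(N)\big).$$

Apply Markov's inequality with small δ of both signs. It follows that the mean of $Q_j$ over each half tends to s in probability. The integer $Q_{N/2}$ lies between these two means, so s is an integer. ∎

## Appendix B: Derivation of the bounds uniform in the kick strength

### 1. Upper bound

**Lemma 3.** *For K ≤ 4/3 there is y > 0 such that $R(y)-y\le\ln(0.54K)$ for all λ, α and |z| = 1.*

*Proof.* Write $A=U_y=V|A|$. Then A − z is the row $(V|A|^{1/2},-z)$ times the column with entries $|A|^{1/2}$ and 1. It therefore equals $(1+|A^*|)^{1/2}B(1+|A|)^{1/2}$ with ‖B‖ ≤ 1. The operators $|A|$ and $|A^*|$ are conjugate, and $|A^*|=e^{\pm K\sinh y\sin p}$. Hence

$$R(y)\le\big\langle\ln2\cosh(\tfrac12K\sinh y\sin p)\big\rangle\le\ln2\cosh\big(K\sinh y/\sqrt8\big),$$

because $\ln\cosh\sqrt s$ is concave. Choose $Ke^y/2=1.2\sqrt8$ and use $\cosh(1.2)/(1.2\sqrt8)<0.54$. ∎

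### 2. Lower bound

After the shift θ → θ − ix with x > 0, the diagonal operator $\phi=\omega+\lambda X$ takes values on the ellipse

$$\phi=\omega+a\cos\vartheta+ib\sin\vartheta,\qquad a=\lambda\cosh x,\quad b=\lambda\sinh x .$$

Suppose the ellipse avoids $2\pi\mathbb Z$ and encloses m of its points. Let Γ bound |cot(φ/2)| on the ellipse, and set

$$E=\langle\ln|2\sin(\phi/2)|\rangle-mx .$$

**Lemma 4.** *If K < π and Γ tan(K/2) < 1, then $\hat R'(x)=m$ and*

$$R(0)\ge\hat R(x)-mx\ge E+\tfrac12\big\langle\ln[1-(1+\Gamma^2)\sin^2(\tfrac K2\cos p)]\big\rangle .\tag{B1}$$

*Proof.* The tangent transformation of Ref. [5] takes the form

$$U-z=-2i\,e^{i\phi/2}\sin\tfrac\phi2\;(1-Y)\,\cos\tfrac{KP}2\;e^{iKP/2}e^{-i\lambda X},\qquad Y=\cot\tfrac\phi2\,\tan\tfrac{KP}2 .$$

The three exponentials have $\mathcal D=0$. Odd powers of Y have zero trace, by the symmetry S → −S. Since ‖Y‖ < 1,

$$\hat R(x)=\langle\ln|2\sin\tfrac\phi2|\rangle+\langle\ln|\cos(\tfrac K2\cos p)|\rangle-\operatorname{Re}\sum_{j\ge1}\frac{\tau(Y^{2j})}{2j}.\tag{B2}$$

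Each trace is the integral of a periodic holomorphic function of θ, so it is locally independent of x. The first term has slope m by the argument principle. Convexity and $R(0)=\hat R(0)$ now give the first inequality. Hölder's inequality gives $|\tau(Y^{2j})|\le\Gamma^{2j}\tau(\tan^{2j}\frac{KP}2)$, and summing over j gives the second. ∎

We need three elementary estimates. First, |arctan w| ≤ artanh|w| for |w| < 1. Therefore

$$\operatorname{dist}(\phi,2\pi\mathbb Z)\ge d\quad\Longrightarrow\quad|\cot(\phi/2)|\le\coth(d/2).\tag{B3}$$

Second, half the sum of the distances to the two foci is a 1-Lipschitz function. So for real ξ,

$$\operatorname{dist}(\omega+\xi,\ \text{ellipse})\ge\big|a-\max(|\xi|,\lambda)\big| .\tag{B4}$$

Third, let h = a − λ, and suppose every enclosed point ω + ξ of $2\pi\mathbb Z$ has |ξ| ≤ a − d, where 0 ≤ d ≤ h. Then

$$E\ge-\frac1{\sqrt\lambda}\Big[\Big(1+\frac{h-d}\pi\Big)\sqrt{2h}+\frac{\pi^2}{6\sqrt{2h}}\Big].\tag{B5}$$

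To see this, put v = Im φ and use $|2\sin\frac\phi2|\ge e^{|v|/2}(1-e^{-|v|})$. Since sin ϑ ≥ 2ϑ/π on [0,π/2],

$$\langle\ln|2\sin\tfrac\phi2|\rangle\ge\frac b\pi+\int_0^1\ln(1-e^{-bs})\,ds\ge\frac{\lambda x}\pi-\frac{\pi^2}{6b}.$$

Also m ≤ 1 + (λ + h − d)/π, so the terms λx/π cancel in E. Finally, $x\le\sqrt{2h/\lambda}$ and $b\ge\sqrt{2h\lambda}$, which gives (B5).

### 3. Proof of Theorem 1

We use the identity

$$\tfrac12\langle\ln(1-\beta\cos^2p)\rangle=\ln\frac{1+\sqrt{1-\beta}}2 ,\qquad 0\le\beta\le1.\tag{B6}$$

Let K ≤ 1/5, and suppose the ellipse stays at distance at least 1/4 from $2\pi\mathbb Z$. By (B3) we may take Γ = 8.05. Then Γ tan(K/2) < 1 and (1+Γ²)K²/4 < 0.66, so the last term of (B1) exceeds ln 0.79. If in addition

$$e^E\ge0.14,\tag{B7}$$

then (9) and Lemma 3 give γ ≥ ln[0.14 × 0.79/(0.54K)] > ln(0.204/K). The first two cases construct such an ellipse.

*Case 1: K ≤ 1/5 and λ ≥ 2.6.* At most two numbers $\xi\in2\pi\mathbb Z-\omega$ satisfy λ < |ξ| < λ + 3/2. Two open intervals of length 1/2 cannot cover a closed interval of length 1. We can therefore choose h ∈ [1/4, 5/4] so that a is at distance at least 1/4 from every |ξ|. By (B4) the ellipse keeps the required distance.

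Apply (B5) with d = 1/4. The bracket is convex in $\sqrt{2h}$, and its values at the two endpoints are below 3.04 and 3.13. Hence $E\ge-3.13/\sqrt{2.6}>\ln0.14$.

*Case 2: K ≤ 1/5 and 0.3 ≤ λ ≤ 2.6.* Here |ω| ≤ λ + 0.2 ≤ 2.8. Take a = π. By (B4) the distance exceeds 1/4, and only the point 0 is enclosed.

Write 2 sin(φ/2) = φ sinc(φ/2), where sinc w = (sin w)/w. Jensen's formula gives $\langle\ln|\phi|\rangle=\ln(\lambda/2)+x$. The other factor has no zeros inside the ellipse, so its mean logarithm can be evaluated at x = 0. There φ is real and |φ/2| ≤ λ + 0.1. Thus

$$e^E\ge\frac\lambda2\,\frac{\sin(\lambda+0.1)}{\lambda+0.1}\ge\frac38\sin0.4>0.14 .$$

*Case 3: K ≤ 1/5 and K < λ ≤ 0.3.* Here |ω| ≤ 0.5. Choose $\lambda e^x=2\pi$, so that m = 1 and

$$\phi=\omega+\pi Z+\frac{\lambda^2}{4\pi}Z^{-1}.$$

Write the right side of (B2) as $\ln\pi+\Phi(K^2,\lambda^2)$. We use this expression to define Φ also for complex K and λ of modulus at most 1.

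For these values, |φ − πZ| ≤ 0.58. Hence ⟨ln|φ|⟩ = ln π, |φ/2| ≤ 1.87, and dist(φ, 2πℤ) > 2.5. By (B3), ‖Y‖ ≤ coth(1.25) tan(0.5) < 0.65. So Φ is harmonic in each argument on the unit disc. The Taylor coefficients of −ln sinc and −ln cos are nonnegative, which gives

$$|\Phi|\le-\ln\operatorname{sinc}1.87-\ln\cos0.5-\tfrac12\ln(1-0.65^2)<1.1 .$$

The gradient of a harmonic function is at most 4/π times its supremum norm divided by the distance to the boundary. On $[0,0.09]^2$ both partial derivatives of Φ are therefore below 1.6 in modulus.

Now choose $Ke^y=2\pi$. By duality $R(y)=\ln\pi+\Phi(\lambda^2,K^2)$. From (9) and (B1),

$$\gamma\ge\ln\frac\lambda K+\Phi(K^2,\lambda^2)-\Phi(\lambda^2,K^2)\ge\ln\frac\lambda K-3.2(\lambda^2-K^2).$$

Since λ² − K² ≤ 2λ² ln(λ/K) ≤ 0.18 ln(λ/K), the first line of (6) follows.

*Case 4: K ≤ 4/3 and λ large.* Choose $a\in\pi\mathbb Z$ with cos(ω ± a) ≤ 0 and $\lambda^{1/4}\le h\le\lambda^{1/4}+2\pi$. Write φ = u + iv on the ellipse. Since b² ≥ ah, the number u differs from one of ω ± a by at most a sin²ϑ ≤ v²/h. Thus cos u ≤ v²/h ≤ (2/h) cosh v, and

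$$|\cot\tfrac\phi2|^2=\frac{\cosh v+\cos u}{\cosh v-\cos u}\le\frac{h+2}{h-2}.$$

So we may take Γ → 1 as λ → ∞. By (B5) with d = 0, $E\ge-O(\lambda^{-1/8})$. Both estimates are uniform in ω and α.

The last term of (B1) decreases with K. At Γ = 1 and K = 4/3 it equals $\frac12\langle\ln\cos(\frac43\cos p)\rangle$. By (B6) and the product formula for the cosine, its exponential is

$$\prod_{j=1,3,5,\dots}\frac{1+\sqrt{1-\beta/j^2}}2,\qquad\beta=\frac{64}{9\pi^2}.$$

The first factor exceeds 0.764. Each other factor is at least 1 − 0.26β/j², so their product is at least 1 − 0.26β(π²/8 − 1) > 0.956. The total exceeds 0.73. Hence there is an absolute $\lambda_0$ such that $e^{R(0)}\ge0.725$ for $\lambda\ge\lambda_0$. Lemma 3 and (9) give γ ≥ ln(1.34/K). ∎

In all four cases we have also shown that $R(0)\ge-A_0$, with $A_0$ independent of α and of $z\in\mathcal A$.

## Appendix C: Derivation of the Green's function estimate

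We adapt the large-deviation method of Refs. [15,24] to the operator

$$F=(U^{-1}-\bar z)(U-z).$$

It is entire in θ and equals |U − z|² for real θ. Let $F_I$ be its restriction to an interval I, and let $G_I=F_I^{-1}$. Put $f_N=\det F_{[1,N]}$ and $u_N=N^{-1}\ln|f_N|$.

Assume that α is Diophantine and $R(0)\ge-A_0$. Constants may depend on $K,\lambda,A_0,c_0,\mu$. Fix κ > 0 with 6κ < 1/(2μ+2). We have $u_N\le C$ for |Im θ| ≤ 1, and $\langle u_N\rangle\ge2R(0)$ by (A2). Jensen's formula, summed over the zeros ζ of $f_N$ in one period, reads

$$\langle u_N(\cdot+ix)\rangle+\langle u_N(\cdot-ix)\rangle-2\langle u_N\rangle=\frac1N\sum_\zeta(x-|\operatorname{Im}\zeta|)^+ .\tag{C1}$$

So there are at most CN zeros with |Im ζ| ≤ 1/2. Call a real phase *N-regular* if its distance from the zeros exceeds $e^{-N^\kappa}$. The other phases have measure at most $CNe^{-N^\kappa}$.

We use the following fact twice. If v is periodic, subharmonic and at most C for |Im θ| ≤ 1, then for small r,

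$$\langle v^+\rangle\le2r^2\quad\Longrightarrow\quad v\le C'r\ \text{ for }|\operatorname{Im}\theta|\le6r .\tag{C2}$$

Indeed, the Poisson integral in each half of the strip gives $v\le C\langle v^+\rangle/r+Cr$ on the lines Im θ = ±6r. The maximum principle applies between them.

**Lemma 5.** *For large N, $\langle|u_N-\langle u_N\rangle|\rangle\le N^{-6\kappa}$. At every N-regular phase, $u_N\ge\langle u_N\rangle-N^{-\kappa}$.*

*Proof.* The ratio $f_{N+1}/f_N$ is the squared distance of a column of U − z from the span of the preceding N columns. It is at most 4. By stationarity its mean logarithm is nonincreasing in N, and so it is at least 2R(0) by (A2). The ratio $f_{N+1}(\theta)/f_N(\theta+2\pi\alpha)$ has the same upper bound and the same mean logarithm. Therefore

$$\langle|u_N(\cdot+2\pi\alpha)-u_N|\rangle\le C/N .$$

For k ≠ 0 the kth Fourier coefficient of $u_N$ is thus at most $C|k|^\mu/N$. It is also at most C/|k|, because near the real axis $u_N$ is a logarithmic potential of bounded mass plus a bounded harmonic function. Splitting Parseval's sum at $|k|=N^{1/(\mu+1)}$ proves the first claim.

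Set $r=N^{-3\kappa}$. Within distance r of any real θ there is a real $\theta_0$ with $u_N(\theta_0)\ge\langle u_N\rangle-Cr$. By (C2), $|f_N|\le e^{CNr}|f_N(\theta_0)|$ on the disc of radius 6r about $\theta_0$. The disc of radius 3r therefore contains at most CNr zeros. Divide by their Blaschke product and apply Harnack's inequality. If θ is N-regular, each Blaschke factor is at least $e^{-N^\kappa}$ in modulus there. We obtain $u_N(\theta)\ge\langle u_N\rangle-CrN^\kappa$, which proves the second claim. ∎

**Lemma 6.** *Consider a compact set of pairs (α,z), with common $c_0,\mu,A_0$, on which γ > 0. There is g ∈ (0,1/4] such that, uniformly on this set, for all large N and all N-regular θ,*

$$|G_{[1,N]}(n,l)|\le\exp\big(2N^{1-\kappa}-2g|n-l|\big).\tag{C3}$$

*Proof.* Define the subharmonic function

$$v_{N,g}=\frac1N\ln\max_{n,l}e^{g|n-l|}\,|\operatorname{adj}F_{[1,N]}(n,l)|-\langle u_N\rangle .$$

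Let $\mathcal P(N,g,\varepsilon)$ be the statement that $v_{N,g}<\varepsilon$ for all real θ. If $\varepsilon\ge N^{-\kappa}$, it implies by Cramer's rule and Lemma 5 that

$$|G_{[1,N]}(n,l)|\le e^{2\varepsilon N-g|n-l|}\quad\text{at }N\text{-regular phases}.\tag{C4}$$

*Initial scale.* Fix (α,z), and put $g_0=\min(\gamma,1)$. At $y=\pm g_0$ we have $\mathcal D(F_y)=R(y)+R(-y)=2R(0)\le\langle u_N\rangle$. Lemma 1 gives $\mathcal P(N_0,g_0,g_0/50)$ for all large $N_0$. For fixed $N_0$ this statement persists in a neighborhood of (α,z), since $\langle u_{N_0}\rangle$ is continuous.

*Induction.* We claim that for large N, $N^{-\kappa}\le\varepsilon$ and 12ε < g ≤ 1,

$$\mathcal P(N,g,\varepsilon)\ \Longrightarrow\ \mathcal P(N_1,g',N_1^{-\kappa}),\qquad g'=g-12\varepsilon,\quad N^2\le N_1\le N^4 .$$

Let $\Lambda=[1,N_1]$. Outside a set of phases of measure $CN_1Ne^{-N^\kappa}$, the matrix $F_\Lambda$ is invertible and all subintervals of length N satisfy (C4). For n ∈ Λ choose such an interval I ∋ n with dist(n, Λ∖I) ≥ N/3. The resolvent identity and the bound $|F(n,l)|\le Ce^{-2|n-l|}$ give

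$$|G_\Lambda(n,l)|\le e^{2\varepsilon N}\Big[e^{-g|n-l|}+C\sum_{j\in\Lambda\setminus I}e^{-g|n-j|}|G_\Lambda(j,l)|\Big].$$

Multiply by $e^{g'|n-l|}$ and maximize over n. The maximum reappears on the right with coefficient at most $CN_1e^{-2\varepsilon N}\le1/2$. Hence $e^{g'|n-l|}|G_\Lambda(n,l)|\le2e^{2\varepsilon N}$.

At these phases $v_{N_1,g'}\le u_{N_1}-\langle u_{N_1}\rangle+CN_1^{-1/2}$, and at the others $v_{N_1,g'}\le C$. Lemma 5 gives $\langle v_{N_1,g'}^+\rangle\le2N_1^{-6\kappa}$, and (C2) proves the claim.

Iteration reaches every $N\ge N_0^2$. If $N_0$ is large, the total loss in the rate is below $g_0/2$. This gives (C3) with $g=g_0/4$ near (α,z), and compactness finishes the proof. ∎

## Appendix D: Derivation of the transport bounds

### 1. Barriers

Assume the hypotheses of Lemma 6. Call $I=[j+1,j+N]$ *good* if θ + 2παj is N-regular. In a stretch of $C_1N$ values of j, these phases are separated by $cN^{-\mu}$, so each zero of $f_N$ spoils at most one of them. Taking $C_1$ large, we find for every θ good intervals $I_-\subset[-C_2N,-N]$ and $I_+\subset[N,C_2N]$. The use of such intervals as barriers follows Refs. [25].

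Let Π be the spectral projection of U onto the points within $\eta=e^{-gN/20}$ of z. On a good interval I put $w(n)=e^{g\operatorname{dist}(n,I^c)}$. We have

$$1_I\Pi=G_I\big[(1_I\Pi)(F\Pi)-1_IF(1-1_I)\Pi\big].$$

Here ‖FΠ‖ ≤ η², $\|wG_Iw^{-1}\|\le e^{o(N)}$ and $\|w1_IF(1-1_I)\|\le C$. Absorbing the first term on the left gives $\|w1_I\Pi\|\le e^{o(N)}$. On the middle half I′ of I, therefore,

$$\|1_{I'}\Pi\|\le e^{-gN/5}.\tag{D1}$$

Let χ be the indicator of the interval between the midpoints of $I_-$ and $I_+$. The commutators $[\chi,U^{\pm1}]$ decay exponentially away from these midpoints, and Π commutes with U. Expanding the commutator of a power gives

$$\|[\chi,U^k]\Pi\|\le C|k|e^{-gN/5}.\tag{D2}$$

Now let ψ be a nonzero polynomially bounded solution of Uψ = zψ. It satisfies

$$1_I\psi=-G_I1_IF(1-1_I)\psi,\tag{D3}$$

so for large N it is at most $e^{-gN/5}$ on I′. Normalizing χψ gives, for all large L, a vector with

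$$\operatorname{supp}\varphi\subset[-L,L],\qquad\|\varphi\|=1,\qquad\|(U-z)\varphi\|\le e^{-c_1L}.\tag{D4}$$

The threshold for L is uniform if $\|\psi\|_\infty=|\psi_0|=1$.

Every z ∈ Σ has such a bounded solution at some phase. Indeed, by Schnol's theorem polynomially bounded solutions exist for spectrally almost every z. Translate one of them to a maximum of $e^{-\varepsilon|n|}|\psi_n|$ and normalize it, so that $|\psi_0|=1$ and $|\psi_n|\le e^{\varepsilon|n|}$. Then take a pointwise limit as ε → 0, along a sequence on which z and θ converge.

### 2. Proof of Theorem 2(a)

By Appendix B, Lemma 6 applies on Σ. Choose O(1/η) smooth real functions h on the circle, each supported in an arc of length η, with $\sum h^2=1$. Their Fourier coefficients can be taken to satisfy $\sum_k|\hat h_k|\le C$ and $\sum_k|k\hat h_k|\le C/\eta$.

Only those h whose support contains a point z ∈ Σ matter. For this z we have h(U) = h(U)Π. Writing h for h(U), (D2) and its adjoint give

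$$\|[\chi,U^th^2]\|\le\|[\chi,U^th]\,h\|+\|h\,[\chi,h]\|\le C(t+\eta^{-1})e^{-gN/5}.$$

Each χ equals 1 at the origin and vanishes for $|n|>C_2N$. Summing over h,

$$\|1_{|n|>C_2N}\,U^t\delta_0\|\le C(1+t)\eta^{-2}e^{-gN/5}=C(1+t)e^{-gN/10}.$$

This is the first bound in (7). The second follows by splitting the sum for σ² at a large multiple of ln(2+t). ∎

### 3. Proof of Theorem 2(c)

The next lemma holds for all K and λ. It is the analogue of a theorem of Avila for Schrödinger cocycles [22]. For those, Han and Schlag [26] related the slope to the zeros of determinants.

**Lemma 7.** *If α is Diophantine, z ∈ Σ and γ(z) > 0, then $\hat\gamma(z)=0$.*

*Proof.* Apply Lemma 6 to the single pair (α,z). Take θ and φ as in (D4), and put N = 4L. For L < j ≤ 3L, translating φ shows that $F_{[1,N]}(\theta-2\pi\alpha j)$ has an eigenvalue at most $e^{-2c_1L}$. By (C3), none of these N/2 phases is N-regular.

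The phases are separated by $cN^{-\mu}$, so $f_N$ has at least N/2 zeros within $e^{-N^\kappa}$ of the real axis. The right side of (C1) is then at least x/2 − o(1). By Lemma 1 and (A2), the left side is at most $4\hat R(x)-4\hat R(0)+o(1)$. Thus $\hat R(x)>\hat R(0)$ for every x > 0. ∎

At λ = K duality gives $\gamma=\hat\gamma$, which proves (c).

### 4. Proof of Theorem 2(b)

The dual model has parameters in $\mathcal L$ and the same spectrum. Theorem 1 and Lemma 7, applied to it, show that the original model has γ = 0 and R(0) > −∞ on Σ.

*The spectrum has positive length.* We work in the dual model; compare Ref. [27] for Schrödinger operators. Let ν be the density of states, so that the ν-measure of an arc is the trace of its spectral projection. The interval of length N centered at the origin is good except for phases of measure $CNe^{-N^\kappa}$. By (D1), $\tau(\Pi)\le CNe^{-N^\kappa}$. Hence every arc of small length δ satisfies

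$$\nu(\text{arc})\le\exp(-c|\ln\delta|^\kappa).\tag{D5}$$

Put $\delta_L=e^{-c_1L}$. Let $\tilde U$ be obtained by truncating both exponential series in (2) at order L, so that $\|\tilde U-U\|\le\delta_L$ for large L. Let $\mathcal E_L$ be the set of z on the circle for which $\|(\tilde U-z)\varphi\|\le2\delta_L$ for some θ and some unit φ supported in [−L,L]. By (D4), $\mathcal E_L$ contains Σ. It also lies within $3\delta_L$ of Σ.

By Sylvester's criterion, the condition on (θ,z) is a sign condition on 2L+1 polynomials of degree O(L²) in cos θ, sin θ, Re z and Im z. The Milnor-Thom bound [15, Ch. 9] shows that $\mathcal E_L$ has at most $L^C$ components. Thus Σ has at most $L^C$ gaps longer than $7\delta_L$. The remaining gaps have total length at most

$$\sum_{j\ge L}7(j+1)^C\delta_j\le\delta_L^{1/2}.$$

If |Σ| = 0, removing the long gaps leaves at most $L^C$ arcs, each of length at most $\delta_L^{1/2}$, that cover Σ. Then (D5) gives $1\le L^Ce^{-cL^\kappa}$, which is false for large L.

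*Ballistic motion.* We return to the original model and take y > 0. By Lemma 2, R(y) ≥ R(0) + y for z ∈ Σ, and R(y) ≥ R(0) elsewhere on the circle. Also $\langle R(0)\rangle_\omega=0$, because U is unitary. Factor $U_y^t-z^t$ into t linear factors and use (3):

$$\frac{|\Sigma|}{2\pi}\,ty\le t\langle R(y)\rangle_\omega=\langle\mathcal D(U_y^t-e^{i\omega})\rangle_\omega\le\tau\ln^+|U_y^t| .\tag{D6}$$

The displacement $\Delta=U^{-t}\hat nU^t-\hat n$ is self-adjoint, with ‖Δ‖ ≤ Kt. At fixed t we have $U_y^t=U^t(1+y\Delta+O(y^2))$, so $\ln|U_y^t|=y\Delta+O(y^2)$ in norm. Since $\mathcal D(U_y)=0$, we have τ(Δ) = 0. The right side of (D6) is therefore $\frac y2\tau|\Delta|+O(y^2)$.

Letting y → 0 gives τ|Δ| ≥ |Σ|t/π. Finally, $\langle\sigma^2(t)\rangle=\tau(\Delta^2)\ge(\tau|\Delta|)^2$, and (8) follows. ∎

## Appendix E: Derivation of eigenfunction localization

We eliminate double resonances by the method of Bourgain and Goldstein [24], using the following result [15, Lemma 9.9]. Let $\mathcal S\subset[0,1]^2$ be semialgebraic of degree B and area below δ, with ln B ≪ ln(1/δ), and let $\varepsilon>\sqrt\delta$. Then $\mathcal S=\mathcal S_1\cup\mathcal S_2$, where the projection of $\mathcal S_1$ on the first axis has measure below $B^C\varepsilon$. The set $\mathcal S_2$ meets each line with slope above 100/ε in modulus in a set of length below $B^C\varepsilon^{-1}\sqrt\delta$.

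Fix θ and the compact set Ω of α ∈ [0,1] with given Diophantine constants. By Appendix B, Lemma 6 applies on $\Omega\times\mathcal A$.

Let $\mathcal F_N(\alpha)$ be the set of $z\in\mathcal A$ that admit a vector as in (D4), with L = N and twice the error. Two such vectors at points $e^{-c_1N/2}$ apart have inner product at most $4e^{-c_1N/2}$. They lie in a space of dimension 2N+1. So $\mathcal F_N(\alpha)$ is within $e^{-c_1N/2}$ of at most 2N+1 of its points.

Changing z by this amount worsens (C3) by at most a factor 2. This follows from the Neumann series in the norm $\max_n\sum_l|A(n,l)|e^{2g|n-l|}$. Call (α,θ′) *bad* if (C3) at the phase θ′ fails by more than a factor 2 for some $z\in\mathcal F_N(\alpha)$. For α ∈ Ω the bad phases have measure at most $\ell_N=CN^2e^{-N^\kappa}$.

Replace the entries of F by Taylor polynomials of degree $N^C$ in α and θ′, with error $e^{-N^2}$. Using intermediate thresholds and eliminating z, we obtain a semialgebraic set of degree $N^C$ that consists of bad pairs. It contains every pair at which (C3) fails by more than a factor 8 for some z satisfying (D4) with L = N. Delete those α whose section contains an interval longer than $\ell_N$; none of them lies in Ω. The remaining set $\mathcal S$ is semialgebraic of degree $N^C$ and has area at most $N^Ce^{-N^\kappa}$.

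Apply the quoted lemma, with θ′ rescaled by 2π, $\varepsilon=N^{-q}$ and q a large constant. Consider the α for which $(\alpha,\theta+2\pi\alpha j)\in\mathcal S$ for some $N^{q+1}\le|j|\le N^{q+3}$. They have measure at most $N^{-2}$ for large N. By the Borel-Cantelli lemma, almost every α ∈ Ω lies in only finitely many of these sets.

Fix such an α and a nonzero polynomially bounded solution of Uψ = zψ with z ∈ Σ. Then (D4) holds at all large scales. For large |n|, choose N with $N^{q+2}\le|n|<(N+1)^{q+2}$. For every l with |l − n| ≤ |n|/2, the interval of length N centered at l satisfies (C3) up to a factor 8. Hence (D3) gives

$$|\psi_l|\le\tfrac12\sup_je^{-g|l-j|}|\psi_j| .$$

The maximum of $e^{-g|l-n|}|\psi_l|$ over l must therefore be attained where |l − n| > |n|/2. This yields $|\psi_n|\le e^{-g|n|/3}$. By Schnol's theorem the spectrum is pure point, with exponentially decaying eigenfunctions. Countably many sets Ω cover almost every α, which proves Theorem 3. ∎

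## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[4] G. Roati et al., Nature **453**, 895 (2008).

[5] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[6] Y. Shi and L. Wen, arXiv:2611.18320.

[7] P. Qin, C. Yin, and S. Chen, Phys. Rev. B **90**, 054303 (2014).

[8] P. Leboeuf, J. Kurchan, M. Feingold, and D. P. Arovas, Phys. Rev. Lett. **65**, 3076 (1990).

[9] I. Guarneri and F. Borgonovi, J. Phys. A **26**, 119 (1993).

[10] Y. Zhang, B. Zhou, H. Hu, and S. Chen, arXiv:2203.08004.

[11] R. Artuso, F. Borgonovi, I. Guarneri, L. Rebuzzini, and G. Casati, Phys. Rev. Lett. **69**, 3302 (1992).

[12] T. Prosen, I. I. Satija, and N. Shah, Phys. Rev. Lett. **87**, 066601 (2001).

[13] T. Čadež, R. Mondaini, and P. D. Sacramento, Phys. Rev. B **96**, 144301 (2017).

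[14] T. Shimasaki et al., arXiv:2203.09442.

[15] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

[16] W. Jian, J. Shi, and X. Yuan, arXiv:2002.08773.

[17] X. Li, Z. Wang, J. You, and Q. Zhou, arXiv:2606.29154.

[18] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); I. Ya. Goldsheid and B. A. Khoruzhenko, ibid. **80**, 2897 (1998).

[19] M. Herman, Comment. Math. Helv. **58**, 453 (1983); E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[20] X. Wang, P.-J. Chang, Q. Lu, M. Zheng, D. Ruan, and G.-L. Long, arXiv:2610.16197.

[21] B. Fuglede and R. V. Kadison, Ann. Math. **55**, 520 (1952). The inequality in (3) is due to L. G. Brown; see U. Haagerup and H. Schultz, Math. Scand. **100**, 209 (2007).

[22] A. Avila, Acta Math. **215**, 1 (2015).

[23] L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, arXiv:2306.16387.

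[24] J. Bourgain and M. Goldstein, Ann. Math. **152**, 835 (2000); M. Goldstein and W. Schlag, ibid. **154**, 155 (2001).

[25] S. Jitomirskaya and W. Liu, arXiv:2104.13145; M. Shamis and S. Sodin, arXiv:2111.10902. For logarithmic bounds in the Schrödinger case see also W. Liu and X. Wang, arXiv:2608.29339.

[26] R. Han and W. Schlag, arXiv:2212.05988.

[27] J. Bourgain, J. Anal. Math. **87**, 37 (2002).
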